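\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\HH}{\mathbb H}

\title{A short proof of boundary pointwise regularity\\ for fully nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lian and Zhang proved pointwise $C^{k,\alpha}$ estimates of every order $k\ge1$ at the lateral boundary for fully nonlinear parabolic equations. We derive all of them from one blow-up argument, which raises the order of an expansion by a small fixed amount. The proof uses neither the Evans--Krylov theorem nor Schauder theory, and the operator need not be convex.
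\end{abstract}

\section{Introduction}

This paper concerns the behavior, at one boundary point, of solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&u_t-F(D^2u,X)=f&&\text{in }\Omega;\\
&u=g&&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
Here $X=(x,t)$, $\Omega$ is a relatively open subset of the cylinder $Q_1$, $\Gamma$ is its relative boundary in $Q_1$, and $0\in\Gamma$ (see Notation \ref{not}). All operators are uniformly elliptic with fixed constants $0<\lambda\le\Lambda$, that is,
\[
\cM^-(M)\le F(M+N,X)-F(N,X)\le\cM^+(M),
\]
where $\cM^\pm$ are the Pucci operators. Solutions are $L^{n+1}$-viscosity solutions \cite{CKS}, continuous on $\Omega\cup\Gamma$.

Interior pointwise estimates for fully nonlinear equations are due to Caffarelli \cite{C} in the elliptic case and to L.~Wang \cite{W1,W2} in the parabolic case. The boundary theory begins with Krylov \cite{Kr}. Wang \cite{W2} obtained first order boundary expansions. Second order expansions on smooth boundaries were obtained by Silvestre and Sirakov \cite{SS} and, for parabolic equations, by Adimurthi, Banerjee and Verma \cite{ABV}. Following the elliptic papers \cite{LZ0,LWZ}, Lian and Zhang \cite{LZ} proved expansions of all orders for \eqref{eq} under hypotheses at the origin only. They also showed that each vanishing derivative of $u$ saves one derivative of $\Gamma$.

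The proof in \cite{LZ} treats the first, second and higher orders separately. Each has its own flat estimate, compactness lemma, iteration and normalization. The higher orders rest on the Evans--Krylov and Schauder estimates. They also require correcting the approximating polynomials to satisfy the equation, and bounding high derivatives of the rescaled operators.

Our proof has one compactness argument, and rests on two observations. The first is that it pays to gain little at a time. If $u-P=O(|X|^\sigma)$, the best polynomial correction at scale $r$ is trivially $O(r^\sigma)$. This crude bound controls the errors from both the boundary and the nonlinearity, as long as we aim only at order $\sigma+\varepsilon$. No smallness or normalization is then needed. The second is that the correction need not satisfy any equation. Its defect is, up to a small error, a polynomial, and that polynomial is automatically bounded (Lemma \ref{rhs}).

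The remaining ideas are borrowed. Blowing up at the worst scale and applying a Liouville theorem is the method of Simon \cite{Si}, in the form used by Ros-Oton and Serra \cite{RS} and Abatangelo and Ros-Oton \cite{AR}. The closest work in method is that of Kukuljan \cite{Ku} on linear parabolic equations. That linearization can replace convexity is Savin's idea \cite{Sa} (see \cite{YW} for parabolic equations). It was used near the boundary in \cite{SS,ABV}, and for interior expansions of higher order in \cite{LZ2}. The form $P_g+dp$ of the expansion, and the use of an approximate boundary estimate to get compactness, come from \cite{LZ0,LZ}.

We now give the hypotheses. Fix $0<\alpha<1$ and a constant $K$ that bounds all the data.

\begin{definition}\label{data}
A function $h$ is in $C^{j,\alpha}(0)$ if $|h-P_h|\le K|X|^{j+\alpha}$ on its domain, for some $P_h\in\cP_j$ with $\|P_h\|\le K$.

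We write $\Gamma\in C^{l,\alpha}(0)$ if there is $P_\Omega(X')\in\cP_l$, with $\|P_\Omega\|\le K$ and no terms of degree less than $2$, such that $d:=x_n-P_\Omega(X')$ satisfies
\begin{equation}\label{dom}
Q_1\cap\{d>K|X'|^{l+\alpha}\}\subset\Omega\subset\{d\ge-K|X'|^{l+\alpha}\}.
\end{equation}
Then $|d|\le K|X|^{l+\alpha}$ on $\Gamma$, and $\Gamma\in C^{1,\alpha}(0)$ with a larger $K$.
\end{definition}

\begin{definition}\label{Em}
Condition $(E_1)$ means that $u\in S^*(f)$ in $\Omega$ and
\[
\Big(\frac1{|\Omega_r|}\int_{\Omega_r}|f|^{n+1}\Big)^{1/(n+1)}\le Kr^{\alpha-1},\qquad 0<r<1.
\]
For $m\ge2$, condition $(E_m)$ means that $u$ solves the equation in \eqref{eq}, that $f\in C^{m-2,\alpha}(0)$, and that for some operator $F_0$,
\begin{align}
|F(M,X)-F_0(M,X)|&\le K|X|^{m-2+\alpha}(1+|M|),\label{F1}\\
|F_0(M,X)-F_0(M,0)|&\le K|X|^{\alpha}(1+|M|).\label{F2}
\end{align}
If $m=2$, then $F_0$ is independent of $X$. If $m\ge3$, then for every $R$ its parabolic $C^{m-2,1}$ norm on $\{|M|\le R\}\times\bar\Omega$ is at most $\omega(R)$.
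\end{definition}

Since $\Omega$ may be rough, $C^{m-2,1}$ is understood to include Taylor's formula, which is how it is used in \cite{LZ}. We need only two consequences. First, for $m\ge3$, $D_MF_0$ is Lipschitz on bounded sets. Second, for each polynomial $P$ there is $\pi_P\in\cP_{m-2}$ with
\begin{equation}\label{taylor}
|P_f+F_0(D^2P,X)-P_t-\pi_P|\le C|X|^{m-1}\quad\text{in }\Omega,
\end{equation}
where $C$ depends also on bounds for the degree and norm of $P$. For $m=2$, \eqref{taylor} holds because $F_0$ is Lipschitz in $M$.

In the main theorem, $\bar\alpha$ is the exponent in Krylov's estimate (Lemma \ref{krylov}), as in \cite{LZ}.

\begin{theorem}[Boundary pointwise regularity]\label{main}
Let $k\ge0$, $l\ge1$, $m=k+l$ and $0<\alpha<1$, with $\alpha<\bar\alpha$ if $m\le2$. Assume $(E_m)$, $|u|\le K$, $u=g$ on $\Gamma$, $g\in C^{m,\alpha}(0)$, $\Gamma\in C^{l,\alpha}(0)$ and
\begin{equation}\label{van}
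u-P_g=o(|X|^k)\quad\text{as }X\to0.
\end{equation}

Then there is $p\in\cP_{m-1}$, with no terms of degree less than $k$, such that $P=\Pi_m(P_g+dp)$ satisfies
\begin{gather}
|u-P|\le C|X|^{m+\alpha}\quad\text{in }\Omega,\qquad\|P\|\le C,\label{c1}\\
\Pi_m\big(P(x',P_\Omega,t)\big)=\Pi_m\big(P_g(x',P_\Omega,t)\big),\label{c2}
\end{gather}
and, if $m\ge2$,
\begin{equation}\label{c3}
|P_t-F_0(D^2P,X)-P_f|\le C|X|^{m-1}\quad\text{in }\Omega.
\end{equation}
The constant $C$ depends only on $n,\lambda,\Lambda,m,\alpha,K$ and, if $m\ge3$, on $\omega$.
\end{theorem}

\begin{remark}
The five regularity theorems of \cite{LZ} are the following cases.
\begin{center}
\begin{tabular}{c|ccccc}
Theorem in \cite{LZ}&1.8&1.16&1.18&1.25&1.29\\\hline
$(k,l)$&$(0,1)$&$(1,1)$&$(0,2)$&$k\ge1,\ m\ge3$&$k=0,\ m\ge3$
\end{tabular}
\end{center}
For $k=0$, \eqref{van} holds by continuity. For $k\ge1$, it is assumed in \cite{LZ} that $u$ and $P_g$ both vanish to order $k$. This gives \eqref{van}, and then $P$ has no terms of degree $\le k$. For $m=2$ the left side of \eqref{c3} is constant, hence zero.

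For $m\le2$ the estimates in \cite{LZ} are linear in a sum $U$ of norms of $u$ and the data. To obtain this form, apply Theorem \ref{main} to $u/U$, with the operator $U^{-1}F(UM,X)$ if $m=2$. Then $K$ depends only on $\Gamma$ and on the coefficient of $|M|$ in \eqref{F1}.
\end{remark}

\begin{remark}
For $m\ge3$ it is assumed in \cite{LZ} that $F_0$ is convex and that $D_MF_0$ is globally Lipschitz. The latter implies \eqref{F2}, since $F_0(M,X)=F_0(0,X)+\int_0^1D_MF_0(\tau M,X)M\,d\tau$. So our hypotheses are weaker. They also cover the condition left open in \cite[Remark 1.23]{LZ}.
\end{remark}

The same small step gives the smoothness of free boundaries. Write $\Gamma\in C^{l,\alpha}$ if Definition \ref{data} holds at each point of $\Gamma$ after a translation, a rotation in $x$ and a dilation, with $K$ and the dilation locally uniform.

\begin{theorem}[Free boundaries]\label{free}
Let $F$ be smooth, with $|F(M,X)-F(M,Y)|\le K|X-Y|^\alpha(1+|M|)$ and $F(0,\cdot)\ne-1$ on $\Gamma$. Let $u$ solve \eqref{eq} with $f=1$ and $g=0$, and let $Du=0$ on $\Gamma$. If $\Gamma\in C^{1,\alpha}$, then $\Gamma\in C^{l,\alpha}$ for all $l$, and $u$ has expansions of all orders at each point of $\Gamma$.
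\end{theorem}

\begin{remark}
In \cite[Theorem 1.30]{LZ} it is assumed that $F(0,0)=0$, which gives our nondegeneracy condition near the origin. That theorem also asserts the smoothness of $u$ inside $\Omega$ for convex $F$, which we do not treat.
\end{remark}

Section \ref{flat} deals with flat boundaries. Section \ref{general} contains the blow-up argument and the proof of Theorem \ref{main}. Theorem \ref{free} is proved in Section \ref{appl}.

\begin{notation}\label{not}\leavevmode
\begin{enumerate}
\item $x=(x',x_n)$, $X'=(x',t)$, $|X|=(|x|^2+|t|)^{1/2}$ and $rX=(rx,r^2t)$.
\item $Q_r=B_r\times(-r^2,0]$, $Q_r(Y)=Y+Q_r$, $\HH=\{x_n>0,\ t\le0\}$ and $Q_r^+=Q_r\cap\HH$.
\item $\Omega_r=\Omega\cap Q_r$ and $\|w\|_r=\sup_{\Omega_r}|w|$.
\item $\cP_s$, for real $s$, is the space of polynomials of degree at most $s$, where $t$ has degree $2$; it is $\{0\}$ if $s<0$. We put $V_s=x_n\cP_{s-1}$.
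\item $\|P\|$ is the sum of the absolute values of the coefficients of $P$, and $\Pi_m$ deletes the terms of degree greater than $m$.
\item $v\in S^*(f)$ means $v_t-\cM^+(D^2v)\le|f|$ and $v_t-\cM^-(D^2v)\ge-|f|$.
\item A constant is universal if it depends only on $n,\lambda,\Lambda$.
\end{enumerate}
\end{notation}

\section{Boundary regularity on flat boundaries}\label{flat}

We quote four standard facts, none of which is a boundary regularity result. See \cite{CKS} for the $L^{n+1}$-viscosity setting.

\begin{itemize}
\item[(A)] \emph{Maximum principle} \cite[Theorem 3.14]{W1}. If $z_t-\cM^+(D^2z)\le|f|$ in a cylinder contained in $Q_1$, and $z\le0$ on its parabolic boundary, then $z\le C\|f\|_{L^{n+1}}$ with $C$ universal.

\item[(B)] \emph{Interior Harnack and H\"older estimates} \cite[Theorems 4.18, 4.19]{W1}. Let $0\le v\in S^*(0)$ in a connected cylinder containing a point $Y$ and a compact set $\Sigma$ strictly later than $Y$. Then $v(Y)\le C\inf_\Sigma v$, with $C$ independent of $v$. If $v\in S^*(f)$ in $Q_1$, then $\|v\|_{C^\gamma(Q_{1/2})}\le C(\|v\|_{L^\infty}+\|f\|_{L^{n+1}})$ with $\gamma>0$ and $C$ universal.

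\item[(C)] \emph{Stability} \cite{CKS}. Let $v_i$ be subsolutions of $v_t=\Psi_i(D^2v,X)+f_i$. If $v_i\to v$ and $\Psi_i\to\Psi$ locally uniformly and $f_i\to0$ in $L^{n+1}_{\rm loc}$, then $v$ is a subsolution of $v_t=\Psi(D^2v,X)$. The same holds for supersolutions.

\item[(D)] \emph{Translation invariant equations} \cite[Theorems 4.6, 4.8]{W2}. Let $G(0)=0$. The difference of two solutions of $v_t=G(D^2v)$ lies in $S^*(0)$. A solution in $Q_1$ satisfies $|v(X)-v(0)|\le C|X|\sup|v|$ in $Q_1$, with $C$ universal.
\end{itemize}

\subsection{Boundary $C^{1,\alpha}$ regularity}

One quadratic barrier suffices, as in Caffarelli's proof of Krylov's estimate \cite[Theorem 9.31]{GT}. Put $A=(1+n\Lambda)/\lambda>1$ and $\psi=|x'|^2-t-Ax_n^2$. Then
\begin{equation}\label{psi}
\psi_t-\cM^+(D^2\psi)=-1-2(n-1)\Lambda+2\lambda A\ge1.
\end{equation}

\begin{lemma}\label{barrier}
Let $W\subset Q_1^+$ be relatively open. Suppose that $v\in S^*(1+|f|)$ and $|v|\le1$ in $W$, and that $v$ is continuous up to the relative boundary of $W$ in $Q_1$, where $|v|\le\delta$. Then, with $C$ universal,
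\[
|v|\le C\big(x_n+\delta+\|f\|_{L^{n+1}(W)}\big)\quad\text{on }W\cap\{X'=0\}.
\]
\end{lemma}

\begin{proof}
The function $b=\psi+(A+1)x_n$ satisfies $b\ge|X|^2$ in $Q_1^+$. Hence $z=(\pm v-b-\delta)^+$, extended by zero outside $W$, is continuous in $Q_1$ and tends to zero at the parabolic boundary. Moreover $z_t-\cM^+(D^2z)\le|f|\chi_W$. Where $z>0$ this follows from \eqref{psi}. Where $z=0$, a test function touching $z$ from above also touches the zero solution. Now apply (A).
\end{proof}

\begin{lemma}[Krylov's estimate]\label{krylov}
There are universal constants $\bar\alpha\in(0,1]$ and $C$ with the following property. If $v\in S^*(0)$ and $|v|\le1$ in $Q_1^+$, and $v$ vanishes continuously on $\{x_n=0\}$, then for some $a\in\mathbb R$,
\[
|v-ax_n|\le C|X|^{1+\bar\alpha}\quad\text{in }Q_{1/2}^+.
\]
\end{lemma}

\begin{proof}
Lemma \ref{barrier}, translated and scaled, gives $|v|\le Cx_n$ in $Q_{1/2}^+$. Let $\eta=1/(8A)$. It suffices to show that the oscillation of $v/x_n$ drops by a universal factor from $Q_r^+$ to $Q_{\eta r}^+$. After scaling and subtracting a multiple of $x_n$, we have $w\in S^*(0)$ with $0\le w\le x_n$ in $Q_1^+$. Replacing $w$ by $x_n-w$ if necessary, assume $w(e_n/2,-1/2)\ge1/4$. By (B), $w\ge c>0$ on $\{|x'|\le1/2,\ x_n=\eta,\ -1/4\le t\le0\}$.

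For $Y=(y',0,\tau)\in Q_\eta$, consider
\[
h=A\eta x_n-\psi(X-Y)=Ax_n(x_n+\eta)-|X'-Y'|^2
\]
in $\{|x'-y'|<1/4,\ 0<x_n<\eta\}\times(\tau-1/16,\tau]$. By \eqref{psi}, $h_t\le\cM^-(D^2h)$. Since $2A\eta^2\le1/16$, we have $h\le1$ on $\{x_n=\eta\}$ and $h\le0$ on the rest of the parabolic boundary. So $w\ge ch$ by (A). Taking $X'=Y'$ gives $c/8\le w/x_n\le1$ in $Q_\eta^+$.
\end{proof}

From now on $\bar\alpha$ is any exponent for which Lemma \ref{krylov} holds, for instance that of \cite{LZ}.

\subsection{Solutions in a half-space}

\begin{theorem}[Liouville theorem]\label{liouville}
Let $v\in C(\bar\HH)$ vanish on $\{x_n=0\}$ and satisfy $|v|\le C(1+|X|)^s$, where $s>0$. Then $v\in V_s$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $v\in S^*(0)$ in $\HH$ and $s<1+\bar\alpha$;
\item[\rm(ii)] $v_t=G(D^2v)$ in $\HH$ and $s<2+\bar\alpha$;
\item[\rm(iii)] $v_t=G(D^2v)+\pi$ in $\HH$, with $G$ linear and $\pi$ a polynomial.
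\end{itemize}
\end{theorem}

\begin{proof}
It is enough to show that $v$ is a polynomial. The growth then bounds its degree, and the boundary condition gives the factor $x_n$.

(i) By Lemma \ref{krylov}, $|v-a_Rx_n|\le CR^{s-1-\bar\alpha}|X|^{1+\bar\alpha}$ in $Q_{R/2}^+$ for $R\ge1$. Letting $R\to\infty$ gives $v=v(e_n,0)x_n$.

(ii) Increasing $s$, assume $s>2$. Subtracting a suitable multiple of $x_n^2$, assume $G(0)=0$. Lemma \ref{barrier} then gives
\begin{equation}\label{lip}
|v|\le CR^{s-1}x_n\quad\text{in }Q_R^+,\quad R\ge1.
\end{equation}
Fix $Z=(z',0,\tau)$ with $\tau\le0$. For $R\ge1+|Z|$ and $X\in Q_R^+$,
\[
|v(X+Z)-v(X)|\le C|Z|R^{s-1}.
\]
If $x_n\le|Z|$ this follows from \eqref{lip}. If $x_n>|Z|$ it follows from \eqref{lip} and (D) in $Q_{x_n}(X)$. By (D) this difference lies in $S^*(0)$, so by (i) it equals $a(Z)x_n$. The function $a$ is continuous and additive, hence linear. Thus
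\[
v=\phi(x_n)+(b\cdot x'+ct)x_n.
\]
Since $v(Re_n,0)-v(Re_n,-R^2)=cR^3$ and $s<3$, we get $c=0$. The equation becomes $G(B+\phi''e_n\otimes e_n)=0$ with a constant matrix $B$. By ellipticity, this says that $\phi''$ equals a constant in the viscosity sense. So $\phi$ is quadratic.

(iii) This case is known (see \cite{Ku}). After a linear change of $x$ preserving the half-space, $G(D^2v)=\Delta v$. Let $J$ denote integrating twice in $x_n$ from $0$. The finite sum
\[
p=-\sum_{j\ge0}J^{j+1}(\partial_t-\Delta_{x'})^j\pi
\]
vanishes on $\{x_n=0\}$ and satisfies $p_t-\Delta p=\pi$. The odd reflection of $v-p$ is caloric in $\{t\le0\}$ and has polynomial growth. By the interior derivative estimates for the heat equation, it is a polynomial.
\end{proof}

\section{Boundary pointwise $C^{k,\alpha}$ regularity on general boundaries}\label{general}

In this section we assume $(E_m)$ and $\Gamma\in C^{1,\alpha}(0)$, with $\alpha<\bar\alpha$ if $m\le2$. Put
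\[
\varepsilon=\tfrac12\min(\alpha,\bar\alpha).
\]
The following is the only inductive step. Its constants depend on $\sigma$, $s$ and the quantities listed in Theorem \ref{main}.

\begin{theorem}\label{step}
Let $0\le\sigma<s\le\min(\sigma+\varepsilon,m+\alpha)$ with $s\notin\mathbb N$. Let $P\in\cP_{2m-1}$ with $\|P\|\le K$, and suppose that $w=u-P$ satisfies
\[
|w|\le K|X|^\sigma\quad\text{in }\Omega,\qquad|w|\le K|X|^s\quad\text{on }\Gamma.
\]
Then there is $q\in V_s$, with $\|q\|\le C$ and no terms of degree less than $\sigma$, such that
\[
|w-q|\le C|X|^s\quad\text{in }\Omega.
\]
\end{theorem}

\subsection{Three elementary lemmas}

We work under the hypotheses of Theorem \ref{step}. Let $Q^*=Q_{1/4}(e_n/2,0)$. By \eqref{dom}, there is $r_0=r_0(K,\alpha)\in(0,1)$ such that $rQ^*\subset\Omega_r$ for $r\le r_0$. By equivalence of norms, polynomials $q$ of bounded degree satisfy
\begin{equation}\label{norm}
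\|q(r\,\cdot)\|\le C\|q\|_r,\qquad r\le r_0.
\end{equation}
In particular, a polynomial which is $o(|X|^j)$ in $\Omega$ has no terms of degree $\le j$.

For $r\le r_0$ choose $q_r\in V_s$ attaining
\[
E(r)=\min_{q\in V_s}\|w-q\|_r.
\]
Comparing with $q=0$ gives $E(r)\le\|w\|_r$ and $\|q_r\|_r\le2\|w\|_r$. Hence
\begin{equation}\label{crude}
E(r)+\|q_r(r\,\cdot)\|\le Cr^\sigma.
\end{equation}

The first lemma is Campanato's telescoping argument.

\begin{lemma}\label{camp}
If $E(\rho)\le\theta\rho^s$ for all $\rho\in[r,r_0]$, then $\|w-q_r\|_\rho\le C\theta\rho^s$ for the same $\rho$.
\end{lemma}

\begin{proof}
For $r\le a\le b\le\min(2a,r_0)$ we have $\|q_a-q_b\|_a\le E(a)+E(b)\le C\theta a^s$. By \eqref{norm}, the coefficients of degree $j$ of $q_a-q_b$ are at most $C\theta a^{s-j}$. Here $j<s$, because $s\notin\mathbb N$. Summing over dyadic scales from $r$ to $\rho$ bounds those of $q_r-q_\rho$ by $C\theta\rho^{s-j}$. So $\|q_r-q_\rho\|_\rho\le C\theta\rho^s$.
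\end{proof}

\begin{lemma}\label{rhs}
If $v_t=\Psi(D^2v,X)$ in $Q^*$ and $\pi\in\cP_m$, then
\[
\|\pi\|\le C\Big(\sup_{Q^*}|v|+\sup_{Q^*}|\Psi(0,\cdot)-\pi|\Big),\qquad C=C(n,\lambda,\Lambda,m).
\]
\end{lemma}

\begin{proof}
Let $e$ be the last supremum. Then $v_t-\cM^+(D^2v)\le\pi+e$ and $v_t-\cM^-(D^2v)\ge\pi-e$. These inequalities are homogeneous in $(v,\pi,e)$. If the estimate failed, they would hold for a sequence with $v_i\to0$ uniformly, $e_i\to0$ and $\pi_i\to\pi$, where $\|\pi\|=1$. By (C) we would get $0\le\pi\le0$ in $Q^*$, a contradiction.
\end{proof}

For $m\ge2$, the function $w$ solves $w_t=\Phi(D^2w,X)$, where
\begin{equation}\label{Phi}
\Phi(N,X)=f(X)+F(D^2P(X)+N,X)-P_t(X).
\end{equation}
By \eqref{crude}, only matrices $N$ of size $O(r^{\sigma-2})$ matter at scale $r$. On such matrices we can freeze or linearize $\Phi$.

\begin{lemma}\label{freeze}
Let $m\ge2$. There are an operator $L(N)$ and a polynomial $\pi\in\cP_{m-2}$ such that, for $R\ge1$ and $r\le1$,
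\[
|\Phi(N,X)-L(N)-\pi(X)|\le C_Rr^{s-2}\qquad\text{if }X\in\Omega_{Rr},\ |N|\le Rr^{\sigma-2}.
\]
If $s\le2+\alpha$ and $s<2+\bar\alpha$, then $\pi$ is constant. Otherwise $L$ is linear.
\end{lemma}

\begin{proof}
In the first case take $L(N)=F_0(D^2P(0)+N,0)$ and $\pi=P_f(0)-P_t(0)$. By \eqref{F1} and \eqref{F2}, the error is at most
\[
C|X|^\alpha(1+|N|)\le C_R(r^\alpha+r^{\sigma+\alpha-2})\le C_Rr^{s-2}.
\]

In the second case $m\ge3$ and $s\ge2+2\varepsilon$. So $\sigma-2\ge\varepsilon$, and $|X|+|N|\le C_Rr^\varepsilon$. Take $L(N)=D_MF_0(D^2P(0),0)N$ and $\pi=\pi_P$. By \eqref{F1}, \eqref{taylor} and the Lipschitz continuity of $D_MF_0$, the error is at most
\[
C_R\big(|X|^{m-2+\alpha}+|N|(|X|+|N|)\big)\le C_R(r^{m-2+\alpha}+r^{\sigma-2+\varepsilon})\le C_Rr^{s-2}.\qedhere
\]
\end{proof}

\subsection{The blow-up argument}

\begin{proof}[Proof of Theorem \ref{step}]
It suffices to prove
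\begin{equation}\label{goal}
E(r)\le Cr^s,\qquad 0<r\le r_0.
\end{equation}
Indeed, Lemma \ref{camp} and \eqref{norm} then bound $\|q_r\|$, and any limit point $q$ of $q_r$ as $r\to0$ satisfies $\|w-q\|_\rho\le C\rho^s$ for all $\rho\le r_0$. Since $w$ and $q$ are bounded, $|w-q|\le C|X|^s$ in all of $\Omega$. Also $q=O(|X|^\sigma)$ in $\Omega$, so $q$ has no terms of degree less than $\sigma$.

Suppose that \eqref{goal} fails. Then there are a sequence of problems satisfying the hypotheses with the same constants, and radii $a_i$, such that $a_i^{-s}E_i(a_i)\to\infty$. Choose $r_i\in[a_i,r_0]$ at which $\rho^{-s}E_i(\rho)$ is at least half its supremum over $[a_i,r_0]$, and put $\theta_i=r_i^{-s}E_i(r_i)$. Then $\theta_i\to\infty$, and $r_i\to0$ by \eqref{crude}. With $q_i$ the minimizer at radius $r_i$, define
\[
v_i(X)=\frac{(w_i-q_i)(r_iX)}{\theta_ir_i^s}
\]
on the dilated domain $\Omega^i$, and let $\Gamma^i$ be the dilated boundary. The space $V_s$ is invariant under dilations. So minimality and Lemma \ref{camp} give
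\begin{gather}
\sup_{\Omega^i\cap Q_1}|v_i-q|\ge1\quad\text{for all }q\in V_s,\label{far}\\
|v_i|\le CR^s\quad\text{in }\Omega^i\cap Q_R,\qquad1\le R\le r_0/r_i.\label{growth}
\end{gather}

\emph{The boundary values.} Fix $R\ge1$. By \eqref{dom}, within $Q_R$ the set $\Omega^i$ contains $\{x_n>C_Rr_i^\alpha\}$ and is contained in $\{x_n>-C_Rr_i^\alpha\}$. As $q_i$ is divisible by $x_n$, \eqref{crude} yields
\begin{equation}\label{bv}
|v_i|\le C_R\,\frac{r_i^s+r_i^{\sigma+\alpha}}{\theta_ir_i^s}\le\frac{C_R}{\theta_i}\quad\text{on }\Gamma^i\cap Q_R.
\end{equation}

\emph{The equation.} Put $\mu_i=\theta_ir_i^{s-2}$. If $m=1$, then $P_i$ and $q_i$ are affine in $x$ and independent of $t$. Hence $v_i\in S^*(h_i)$ with $h_i=f_i(r_i\,\cdot)/\mu_i$, and
\[
\|h_i\|_{L^{n+1}(\Omega^i\cap Q_R)}\le C_Rr_i^{1+\alpha-s}/\theta_i\to0.
\]
If $m\ge2$, then $(v_i)_t=\Psi_i(D^2v_i,X)$, where
\[
\Psi_i(M,X)=\mu_i^{-1}\big[\Phi_i(D^2q_i+\mu_iM,\cdot)-(q_i)_t\big](r_iX).
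\]
By \eqref{crude}, $\mu_i+|D^2q_i(r_iX)|\le C_Rr_i^{\sigma-2}$ for $X\in Q_R$. So Lemma \ref{freeze} gives
\[
\Psi_i(M,X)=G_i(M)+\hat\pi_i(X)+O(1/\theta_i)
\]
uniformly for bounded $M$ and $X$, where
\begin{align*}
G_i(M)&=\mu_i^{-1}\big[L_i(D^2q_i+\mu_iM)-L_i(D^2q_i)\big],\\
\hat\pi_i(X)&=\mu_i^{-1}\big[L_i(D^2q_i)+\pi_i-(q_i)_t\big](r_iX).
\end{align*}
In the first case of that lemma $s<3$, so $D^2q_i$ and $\hat\pi_i$ are constant. In the second case $G_i=L_i$ is linear and $\hat\pi_i\in\cP_{m-2}$. In both cases $G_i$ is uniformly elliptic and independent of $X$, with $G_i(0)=0$. By \eqref{growth} and Lemma \ref{rhs}, $\|\hat\pi_i\|$ is bounded. So along a subsequence $G_i\to G$ and $\hat\pi_i\to\hat\pi$ locally uniformly. Put $h_i=0$ when $m\ge2$.

\emph{The limit.} For every $m$ we now have $v_i\in S^*(C_R+|h_i|)$ in $\Omega^i\cap Q_R$ for large $i$. By \eqref{growth} and (B), a subsequence converges locally uniformly in $\HH$ to a function $v$ with $|v|\le C(1+|X|)^s$.

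Choose $\delta_i\to0$ with $\Omega^i\cap Q_{R+2}\subset\{x_n>-\delta_i\}$. For $X\in\Omega^i\cap Q_R$, apply Lemma \ref{barrier} to a fixed multiple of $v_i$ in $\Omega^i\cap Q_1(x',-\delta_i,t)$. Together with \eqref{growth} and \eqref{bv}, this gives
\begin{equation}\label{strip}
|v_i|\le C_R|x_n|+o(1)\quad\text{uniformly in }\Omega^i\cap Q_R.
\end{equation}
Thus $v$ vanishes continuously on $\{x_n=0\}$. By (C), $v$ satisfies case (i) of Theorem \ref{liouville} if $m=1$. If $m\ge2$, it satisfies (ii) or (iii), according to the two cases of Lemma \ref{freeze}. Hence $v\in V_s$.

For any $\eta>0$, we have $v_i\to v$ uniformly on $Q_1\cap\{x_n\ge\eta\}$. By \eqref{strip}, $|v_i-v|\le C\eta+o(1)$ on the rest of $\Omega^i\cap Q_1$. For small $\eta$ this contradicts \eqref{far} with $q=v$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Divide $[0,m+\alpha]$ into finitely many intervals of length at most $\varepsilon$, so that $0$ is the only integer endpoint. We show by induction that for each endpoint $\sigma$ there is $p\in\cP_{\sigma-1}$ with
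\begin{equation}\label{ind}
\|p\|\le C,\qquad|u-P_g-dp|\le C|X|^\sigma\quad\text{in }\Omega.
\end{equation}
For $\sigma=0$ take $p=0$.

Any such $p$ has no terms of degree less than $k$. Otherwise, let $j<k$ be its lowest degree. Then $j+1<\sigma$, so \eqref{van} and \eqref{ind} give $dp=o(|X|^{j+1})$ in $\Omega$. But $d=x_n+O(|X|^2)$, so $dp$ has a nonzero term of degree $j+1$. This contradicts \eqref{norm}.

Assume \eqref{ind}, and let $s$ be the next endpoint. We have just seen that $|p|\le C|X|^k$. Hence, on $\Gamma$,
\begin{equation}\label{bdry}
|u-P_g-dp|\le K|X|^{m+\alpha}+C|X|^{l+\alpha}|X|^k\le C|X|^s.
\end{equation}
So Theorem \ref{step} applies to the polynomial $P_g+dp\in\cP_{2m-1}$, with a larger $K$. It gives $q=x_n\tilde p$, with $\tilde p\in\cP_{s-1}$ of bounded norm and with no terms of degree less than $\sigma-1$. Therefore
\[
|q-d\tilde p|=|P_\Omega\,\tilde p|\le C|X|^{\sigma+1}\le C|X|^s,
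\]
and \eqref{ind} holds for $s$ with $p+\tilde p$.

The case $\sigma=m+\alpha$ of \eqref{ind} gives \eqref{c1}. The substitution $x_n=P_\Omega$ annihilates $d$ and does not lower degrees, which gives \eqref{c2}.

Finally let $m\ge2$, and define $\Phi$ by \eqref{Phi} with this $P$. By \eqref{F1} and \eqref{taylor}, $\Phi(0,X)=\pi_P+O(|X|^{m-2+\alpha})$. Lemma \ref{rhs}, applied to $r^{-2}(u-P)(r\,\cdot)$, gives $\|\pi_P(r\,\cdot)\|\le Cr^{m-2+\alpha}$ for all $r\le r_0$. Since $\pi_P\in\cP_{m-2}$, it is zero, and \eqref{taylor} becomes \eqref{c3}.\qed

\section{Application to the regularity of free boundaries}\label{appl}

As in \cite{LZ}, the gain comes from the fact that $u$ vanishes quadratically on $\Gamma$.

\begin{proof}[Proof of Theorem \ref{free}]
We may assume $\alpha<\bar\alpha$. Condition $(E_m)$ holds at every point of $\Gamma$ for every $m\ge2$. For a noninteger $\ell>1$, say that $\Gamma$ has order $\ell$ if $\Gamma\in C^{\lfloor\ell\rfloor,\ell-\lfloor\ell\rfloor}$. We show that order $\ell\ge1+\alpha$ implies order $\ell'$ for any noninteger $\ell'\in(\ell,\ell+\varepsilon]$. We work near an arbitrary point of $\Gamma$, moved to the origin. All constants are locally uniform in that point.

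Suppose first that $u=P^Y+O(|X-Y|^s)$ at every $Y\in\Gamma$, for some $s>1$ and polynomials $P^Y$ of bounded degree. Then $DP^Y(Y)=0$, and $|P^0-P^Y|\le C|Y|^s$ in $\Omega\cap Q_{|Y|}(Y)$. By \eqref{norm} at $Y$,
\begin{equation}\label{grad}
|DP^0(Y)|\le C|Y|^{s-1}\quad\text{for }Y\in\Gamma\text{ near }0.
\end{equation}

Now run the induction \eqref{ind} with $P_g=0$, using $u=o(|X|)$ and $(E_m)$ for some $m>\ell+2$. In place of \eqref{bdry} we have $|dp|\le C|X|^{\ell+1}$ on $\Gamma$. We therefore reach
\[
u=dp+O(|X|^{\ell+1}),\qquad p(0)=0.
\]
Since $\partial_n(dp)=p+d\,\partial_np$, \eqref{grad} gives $|p|\le C|X|^\ell$ on $\Gamma$. Each line in the direction $e_n$ near the origin meets $\Gamma$ at height $o(|X'|)$, so $p=cx_n+O(|X|^2)$. By \eqref{c3} with $m=2$, we have $F(2c\,e_n\otimes e_n,0)=-1$. Hence $|c|\ge|1+F(0,0)|/(2\Lambda)>0$.

On $\Gamma$ we now have the better bound $|dp|\le C|X|^{2\ell}$, and $2\ell\ge\ell'+1$. One more application of Theorem \ref{step} gives $u=T+O(|X|^{\ell'+1})$, with a polynomial $T=cx_n^2+O(|X|^3)$. By \eqref{grad}, $|\partial_nT|\le C|X|^{\ell'}$ on $\Gamma$.

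By the implicit function theorem, near $0$ the set $\{\partial_nT=0\}$ is a smooth graph $x_n=\varphi(X')$, with $\varphi=O(|X'|^2)$ and $|x_n-\varphi|\le C|\partial_nT|$. Since $|X|\le C|X'|$ on $\Gamma$, we get $|x_n-\varphi|\le C|X'|^{\ell'}$ there. A segment in the direction $e_n$ that misses $\Gamma$ lies wholly inside or wholly outside $\Omega$. So \eqref{dom} holds near $0$ with exponent $\ell'$ and with the Taylor polynomial of $\varphi$ of degree $\lfloor\ell'\rfloor$. Thus $\Gamma$ has order $\ell'$, and iterating proves both assertions.
\end{proof}

\end{document}
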